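# Exact critical behavior of the modified fiber bundle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fiber bundle model with local load sharing in which an isolated fiber loses its load when it breaks. Simulations have suggested a continuous transition with universal exponents $\beta\approx1$ and $\nu\approx2$. For the ring with any connection range $r$, we prove that a continuous transition occurs at a nonzero load and that $\nu=2$, and we derive the finite-size scaling function. The exponent $\beta$ turns out not to be universal. It equals $(2r+1)/(2r+2)$ for uniform capacities, and it equals 1, with an explicit logarithmic factor, for Gaussian and Weibull capacities. On the Watts-Strogatz network with $r\ge2$ and uniform capacities, it equals $(r+1)/(r+2)$ at every nonzero rewiring probability.

---

The fiber bundle model (FBM) describes elements of random strength that share a load and hand it on when they fail [1–3]. With equal load sharing, the strength per fiber tends to a nonzero limit and has Gaussian fluctuations [1]. With local load sharing in one dimension (1D), it tends to zero [2]. Kim [4] introduced a modified FBM in which load passes only to surviving neighbors and disappears if there are none. For a ring with next-nearest-neighbor couplings, his simulations gave a continuous transition at $\sigma_c=0.28165(2)$, with $\beta/\nu=0.50(1)$ and $\nu=2.0(1)$. Uniform and Gaussian capacities gave the same exponents, and he conjectured that they do not depend on the distribution.

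Fiber bundles have also been studied on complex networks [5,6], where shortcuts often restore mean-field behavior. For cascades at a fixed load on locally tree-like networks, Burkholz and Schweitzer [7] derived recursions that are solved numerically. On the Watts-Strogatz (WS) network [8], Ref. [4] found an abrupt drop in the density of survivors, followed by a continuous transition that was assigned to the class of the ring. To our knowledge, these simulations are the only evidence on the continuous transition. Here we prove its existence in 1D and determine its exponents. We show that $\beta$ depends on the distribution, on the connection range, and on the presence of shortcuts.

We use the model of Ref. [4] with quasistatic loading ($d\sigma\to0$ at fixed size $N$):

1. The $N$ vertices (fibers) have independent capacities $c_i$ and initially carry no load.
2. When the applied load per fiber grows by $d\sigma$, each of the $N_s$ survivors receives $(N/N_s)\,d\sigma$.
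3. A fiber whose load reaches its capacity is removed. Its load is divided equally among its remaining neighbors, and is discarded if it has none.
4. Overloaded fibers are removed one at a time until none is left, and then loading resumes.

The capacities have a density $f$ that is positive on $(0,c_{\max})$, with all moments finite and with $f(x)\sim f_0x^{\alpha-1}$ as $x\to0$ for some $f_0,\alpha>0$. Here $\sim$ means that the ratio tends to 1. We write $F$ for the distribution function and $\bar F=1-F$.

Since capacities have a density, each avalanche almost surely starts from a single fiber. In step 4 we allow any rule that depends only on the current avalanche, through the relative positions of its fibers and the order in which they became overloaded. An example is first in, first out, with ties resolved from left to right.

Let $\rho_N(\sigma)=N_s/N$, and let the strength $S_N$ be the load at which the last fiber breaks. Step 2 couples all fibers, but this coupling disappears in the time variable defined by $dt=d\sigma/\rho_N$, in which every survivor is loaded at unit rate. If $T_i$ is the time at which fiber $i$ breaks, the surviving fraction and the applied load at time $t$ are

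$$R_N(t)=\frac1N\sum_i \mathbf 1_{\{T_i>t\}},\qquad \sigma_N(t)=\frac1N\sum_i\min(T_i,t).\tag{1}$$

The second quantity is the total time on test of life-testing theory [9], divided by $N$. With $G_N(t)=\int_t^\infty R_N(s)\,ds$, we obtain on any network

$$S_N=\frac1N\sum_iT_i,\qquad \rho_N\big(S_N-G_N(t)\big)=R_N(t).\tag{2}$$

Thus the strength is the mean lifetime, and the critical behavior is set by the longest-lived fibers. We will use three direct consequences of the rules.

- **(a)** $T_i\le c_i$, and the total load at time $t$ is at most $Nt$.
- **(b)** A fiber $u$ of degree $d_u$ passes at least $c_u/d_u$ to each neighbor removed after it.
- **(c)** Making some fibers unbreakable changes nothing until one of them is overloaded. In particular, a separating set decouples its two sides as long as it is intact, and again once it is entirely broken. Also, given the set of survivors at time $t$ and the capacities of the broken fibers, the loads $\ell_i$ are determined. The survivors' capacities are then independent, each conditioned only on $c_i>\ell_i$.

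We begin with the ring in which fibers at distance at most $r$ are neighbors. Constants $C$ may change from line to line but never depend on $N$.

**Theorem 1.** *As $N\to\infty$, the law of $T_0$ converges in total variation to that of a random variable $\tau$. Put $R(t)=\Pr(\tau>t)$, $G(t)=\int_t^\infty R(s)\,ds$ and $\sigma_c=\mathbb E\tau>0$. Then $\rho_N$ converges uniformly, in probability, to the continuous function given by*

$$\rho\big(\sigma_c-G(t)\big)=R(t),\qquad \rho(\sigma)=0\ \text{ for }\sigma\ge\sigma_c ,\tag{3}$$

*which is positive for $\sigma<\sigma_c$. Moreover, $\sqrt N(S_N-\sigma_c)$ converges in law to $\omega Z$, where $Z$ is standard normal and $0<\omega<\infty$.*

We follow the stabilization approach used for random sequential packing [10]. A gap of $r$ consecutive broken fibers stops every avalanche. The difficulty is that gaps are far apart at early times, when an avalanche could travel a long way. The first lemma shows that such avalanches are much rarer than gaps.

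**Lemma 1.** *For each integer $K>r$, on any ring or finite segment and for $t\le1$,*

$$\Pr(T_i\le t,\ c_i>Kt)\le C_K\,t^{\alpha(K-r)}.$$

*Proof.* Write $u\to v$ if $u$ passes load to $v$. Let $I(v)$ consist of $v$ and all $u$ with a chain $u\to\cdots\to v$. All load on $v$ was originally applied to members of $I(v)$, and each of them breaks no later than $v$. Hence $c_v\le |I(v)|\,T_v$.

On the event in question, $|I(i)|>K$. Let $w$ be the first removed member of $I(i)$ with $|I(w)|>K$. Choose $s=2^{-j}t$, $j\ge0$, with $s/2<T_w\le s$. Every other $u\in I(w)$ has $|I(u)|\le K$. Therefore all these fibers, of which there are at least $K$, lie within distance $rK$ of $w$ and have capacity at most $Ks$. For given $w$ and $s$, the probability of finding $K$ such fibers is at most $CF(Ks)^K$.

Every fiber on the chain from $w$ to $i$ has $c\ge T>s/2$. The chain cannot jump over $r$ consecutive sites. So one of the arcs from $w$ to $i$ contains no block of $r$ consecutive capacities at most $s/2$. An arc of length $L$ contains at least $L/r-2K-2$ disjoint blocks farther than $rK$ from $w$. Summing over $w$ and the arc gives

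$$CF(Ks)^K\sum_{L\ge0}\big(1-F(s/2)^r\big)^{(L/r-2K-2)_+}\le \frac{CF(Ks)^K}{F(s/2)^r}\le Cs^{\alpha(K-r)}.$$

Summing over $j$ proves the lemma. ∎

Let $T_i^{(n)}$ be the lifetime of $i$ when the model is run on the segment $[i-n,i+n]$ alone.

**Lemma 2.** *For every $p$, on any ring or segment containing $[i-n,i+n]$, we have $\Pr(T_i\ne T_i^{(n)})\le C_pn^{-p}$.*

*Proof.* Take $t=n^{-1/(2r\alpha)}$, so that $F(t)^r$ is of order $n^{-1/2}$. Except with probability $Ce^{-\sqrt n/C}$, each half of the segment contains a weak block of $r$ capacities at most $t$ and, farther from $i$, a strong block of $r$ capacities above $Kt$. By Lemma 1, both strong blocks are intact at time $t$ in both systems, except with probability $Cn^{1-(K-r)/(2r)}$.

On this event, (c) shows that the two systems agree between the strong blocks up to time $t$. By then the weak blocks are broken, so the systems agree between the weak blocks forever. Now take $K$ large. ∎

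By the Borel–Cantelli lemma, $T_0^{(n)}$ is eventually constant on the infinite chain. Its final value is $\tau$, and $\Pr(\tau\ne T_0^{(n)})\le C_pn^{-p}$. This also gives the convergence in total variation.

**Lemma 3.** *Let $0\le\varphi(x)\le1+x$, $q\in\{2,4\}$ and $1\le n\le N/16$. Then, uniformly in $\varphi$,*

$$\Big\|\frac1N\sum_i\varphi(T_i)-\mathbb E\varphi(\tau)\Big\|_q\le \frac{C_p}{\sqrt N}\Big(n\|\varphi(\tau)\|_q+n^{-p}\Big).\tag{4}$$

*Also, $N^{-1/2}\sum_i(T_i-T_i^{(n)})$ has standard deviation at most $C_pn^{-p}$.*

*Proof.* Write $\varphi(T_i)$ as $\varphi(T_i^{(n)})$, plus the differences $\varphi(T_i^{(2L)})-\varphi(T_i^{(L)})$ for $L=n,2n,4n,\ldots\le N/8$, plus a remainder. By Lemma 2, (a) and Hölder's inequality, the differences have norm $O(L^{-p})$ and the remainder has norm $O(N^{-p})$, for every $p$.

The $N$ terms at scale $L$ split into $O(L)$ classes of independent variables. By the Marcinkiewicz–Zygmund inequality, their centered average has norm at most $CLN^{-1/2}$ times the norm of one term. Summing over scales, and using $\mathbb E\varphi(T_0)-\mathbb E\varphi(\tau)=O(N^{-p})$, gives (4). Omitting the first term of the decomposition gives the second claim. ∎

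We call $\{|j|\le r\}$ the *core* of fiber 0 and $\{r<|j|\le2r\}$ its *shield*.

**Lemma 4.** *There are events $\mathcal A_t$, independent of the core capacities, on which the shield is intact at time $t$. Their probability tends to 1 as $t\to0$, uniformly in large $N$.*

*Proof.* Make the core and shield unbreakable. Let $\mathcal A_t$ be the event that each shield fiber $j$ then has load below $c_j-(2r+1)t$ at time $t$. The total load applied to the core is at most $(2r+1)t$. Hence on $\mathcal A_t$ the shield survives in the true process, whatever the core capacities are.

Lemma 1 gives $\Pr(T_j\le t)\to0$, so the two processes agree up to time $t$ with probability tending to 1. By (a) and translation invariance, the mean load of a fiber is at most $t$. With probability tending to 1, the shield loads are therefore below $\sqrt t$, while the shield capacities exceed $\sqrt t+(2r+1)t$. ∎

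For small $s$, consider the event that $\mathcal A_s$ occurs and all $2r$ neighbors of 0 have capacity below $s$. It is independent of $c_0$ and has probability at least some $\pi_s>0$. On it, fiber 0 has no neighbors after time $s$ and has received at most $2rs$. Consequently

$$\pi_s\bar F(t+2rs)\le R(t)\le \bar F(t).\tag{5}$$

*Proof of Theorem 1.* In a finite system, fiber $j$ starts an avalanche at a prescribed time only if $c_j$ equals the load it would then carry if it were unbreakable. This has probability zero. So $T_0^{(n)}$ and $\tau$ have no atoms, and $R$ is continuous. By (5), $R>0$ on $[0,c_{\max})$. Thus (3) defines a continuous function that is positive below $\sigma_c$.

By (4), $R_N(t)\to R(t)$ and $\sigma_N(t)\to\sigma_c-G(t)$ in probability for each $t\le\infty$. Monotonicity makes both convergences uniform. Since $\rho$ is uniformly continuous, (2) gives $\sup|\rho_N-\rho|\to0$.

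For fixed $n$, the $T_i^{(n)}$ form a stationary sequence with finite range of dependence and finite moments, apart from $O(n)$ terms where the ring closes. Such sequences obey the central limit theorem [11]. The last claim of Lemma 3 lets us send $n\to\infty$, and $\mathbb ES_N-\sigma_c=O(N^{-p})$. This gives the Gaussian limit, with $\omega^2=\lim N\operatorname{Var}S_N$.

To see that $\omega>0$, fix a small $s$. Condition on the set of survivors at time $s$ and on all capacities except those of isolated survivors. An isolated survivor has $T_i=s+c_i-\ell_i$ and affects no other fiber. By (c), it contributes $\operatorname{Var}(c\mid c>\ell_i)$ to the conditional variance of $\sum_iT_i$. This is bounded below when $\ell_i\le(2r+1)s$. By the construction leading to (5), the expected number of such survivors is at least a constant times $N$. ∎

We can now compute the order parameter near $\sigma_c$.

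**Theorem 2.** *Let $c_{\max}=1$ and $f(1-y)\sim f_1y^{\kappa-1}$ as $y\to0$, with $f_1,\kappa>0$. Put $m=\kappa+2r\alpha$. Then, as $x\downarrow0$,*

$$\rho(\sigma_c-x)\sim A^{1-\beta}\,[(m+1)x]^{\beta},\qquad \beta=\frac m{m+1},\tag{6}$$

*where $0<A<\infty$ is given by (7) below. For uniform capacities, $\beta=(2r+1)/(2r+2)$.*

*Proof.* All estimates are uniform in large $N$. A fiber that survives at time $1-\epsilon$ has capacity above $1-\epsilon$ and has received less than $\epsilon$ from its neighbors. By (b), each of its broken neighbors has capacity below $2r\epsilon$.

Fix $n_0$ with $\kappa n_0>m$. The probability that 0 lies in a cluster of at least $n_0$ survivors is $O(\epsilon^{\kappa n_0})$. A smaller cluster has finitely many possible shapes and at least $2r$ broken neighbors. Clusters of sizes $2,\dots,n_0-1$ therefore have probability $O(\epsilon^{2\kappa+2r\alpha})$. Up to an error $o(\epsilon^m)$, survival of 0 thus requires the event

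$$E=\{c_0>1-\epsilon,\ \ c_j<2r\epsilon\ \text{ for }0<|j|\le r\}.$$

We have $\Pr(E)=O(\epsilon^m)$, so Lemma 4 gives $\Pr(E\setminus\mathcal A_{2r\epsilon})=o(\epsilon^m)$.

Let $Y(\mathbf x)$ be the load passed to 0 when its $2r$ neighbors have capacities $\mathbf x$ and all other fibers are unbreakable. The rules are invariant under a common rescaling of capacities and time, so $Y$ is homogeneous of degree one. By (a) and (b), $\sum_jx_j/(2r)\le Y\le\sum_jx_j$.

On $E\cap\mathcal A_{2r\epsilon}$ we have exactly $T_0=c_0-Y$ for small $\epsilon$. The event $\{1-c_0+Y<\epsilon\}$ is contained in $E$. Hence

$$\Pr(T_0>1-\epsilon)=\Pr(1-c_0+Y<\epsilon)+o(\epsilon^m).$$

Rescaling the $2r+1$ variables by $\epsilon$ gives $R(1-\epsilon)\sim A\epsilon^m$, where

$$A=f_1f_0^{2r}\int_{y,\,x_j>0,\ \ y+Y(\mathbf x)<1}y^{\kappa-1}\prod_jx_j^{\alpha-1}\,dy\,d\mathbf x .\tag{7}$$

The bounds on $Y$ show that $0<A<\infty$. Finally $G(1-\epsilon)\sim A\epsilon^{m+1}/(m+1)$, and eliminating $\epsilon$ in (3) gives (6). ∎

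For example, $r=1$ with uniform capacities gives $Y=(x_1+x_2)/2$ and $A=2/3$, so that $\rho\sim(128/3)^{1/4}(\sigma_c-\sigma)^{3/4}$. By varying $\alpha$ and $\kappa$ one obtains every $\beta\in(0,1)$.

The finite-size scaling form, which was an assumption in Ref. [4], can also be derived.

**Theorem 3.** *Suppose that $g(x)=\rho(\sigma_c-x)$ is regularly varying at 0 with index $\beta\in(0,1]$, as it is in Theorems 2 and 4. Then for every real $y$,*

$$\lim_{N\to\infty}\frac{\mathbb E\,\rho_N(\sigma_c+yN^{-1/2})}{g(N^{-1/2})}=\frac1{\sqrt{2\pi}}\int_{y/\omega}^\infty(\omega z-y)^\beta e^{-z^2/2}\,dz.\tag{8}$$

*Without the expectation, the ratio converges in law to $(\omega Z-y)_+^\beta$. In particular, $\nu=2$.*

*Proof.* Put $g_N=g(N^{-1/2})$. For $z>0$, define $t(z)$ by $G(t(z))=zN^{-1/2}$, so that $R(t(z))/g_N\to z^\beta$. Hölder's inequality gives $G\le CR^{3/4}$ and $\mathbb E(\tau-t)_+^2\le CG^{1/2}$. At $t=t(z)$ we therefore have $R\ge N^{-2/3}/C$ and $\|(\tau-t)_+\|_2\le CN^{-1/8}$.

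Apply (4) with $q=2$ and $n=\lceil N^{1/20}\rceil$. It gives $\sqrt N\,G_N(t(z))\to z$ in $L^2$. It also gives $R_N(t)/R(t)\to1$ in $L^2$, with a bound uniform in $t\le t(z)$. By (2) and monotonicity in $z$,

$$\rho_N(S_N-zN^{-1/2})/g_N\to z_+^\beta$$

in probability, uniformly on bounded sets of real $z$. Substituting $z=\sqrt N(S_N-\sigma_c)-y$ and using Theorem 1 proves the convergence in law.

It remains to prove uniform integrability. Put $\sigma=\sigma_c+yN^{-1/2}$ and $t_j=t(2^j)$, with $t_j=0$ once $2^jN^{-1/2}\ge\sigma_c$. For $2^j\ge2|y|$, inequality (4) with $q=4$ and $n=1$ gives $\Pr(\sigma_N(t_j)>\sigma)\le C16^{-j}$. Considering the first $j\ge J$ with $\sigma_N(t_j)\le\sigma$, we find

$$\rho_N(\sigma)\le R_N(t_J)+\sum_{j\ge J}R_N(t_{j+1})\,\mathbf 1_{\{\sigma_N(t_j)>\sigma\}}.$$

Potter's bound for regularly varying functions [12] gives $R(t_j)\le C2^{3j/2}g_N$. After division by $g_N$, the first term is bounded in $L^2$ for fixed $J$. By the Cauchy–Schwarz inequality, the mean of the sum is then at most $C\sum_{j\ge J}2^{3j/2}4^{-j}$, which tends to zero as $J\to\infty$. ∎

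For $r=2$ and uniform capacities, the exact values are thus $\beta=5/6$ and $\beta/\nu=5/12$, whereas the fit in Ref. [4] gave $\beta/\nu=0.50(1)$. A likely reason is slow convergence. In the critical window, the small parameter of Theorem 2 is $\epsilon\propto N^{-1/12}$, and $N^{-1/12}$ is still about $1/3$ at the largest simulated size, $N=2^{19}$.

Unbounded capacities behave differently.

**Theorem 4.** *Let $c_{\max}=\infty$ and $f(x)/\bar F(x)\sim k\lambda x^{k-1}$ as $x\to\infty$, with $k,\lambda>0$. Then for every $r$, as $x\downarrow0$,*

$$\rho(\sigma_c-x)\sim k\lambda^{1/k}\,x\,[\ln(1/x)]^{1-1/k}.\tag{9}$$

*Proof.* By (5), both $\ln R(t)$ and $\ln G(t)$ are asymptotic to $-\lambda t^k$. Fix $\delta>0$. The probability that 0 survives at time $t$ and has either a surviving neighbor or a load above $(1+\delta)t$ is at most

$$2r\bar F(t)^2+\bar F\big((1+\delta)t\big)\le e^{-\lambda't^k}$$

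for some $\lambda'>\lambda$ and all large $t$, uniformly in $N$. This event contributes negligibly to $R(t)$. By Hölder's inequality with a high moment of $c_0$, it also contributes negligibly to $G(t)=\mathbb E(\tau-t)_+$.

Any other survivor is isolated and has a load $\ell\in[t,(1+\delta)t]$. By (c), its mean remaining lifetime is $\mathbb E(c-\ell\mid c>\ell)$, which is asymptotic to $\ell^{1-k}/(k\lambda)$ by l'Hôpital's rule. Letting $N\to\infty$, then $t\to\infty$, then $\delta\to0$ gives $R(t)\sim k\lambda t^{k-1}G(t)$. With $x=G(t)$ and $\lambda t^k\sim\ln(1/x)$, this is (9). ∎

Theorem 4 covers all Weibull laws. For a Gaussian of variance $1/12$, as in Ref. [4], restricted to positive values, it gives $\rho\sim x\sqrt{24\ln(1/x)}$. Uniform and Gaussian capacities therefore belong to different classes.

We now turn to the WS network. Vertex $i$ owns the edges to $i+1,\dots,i+r$. Independently with probability $P$, the far end of each edge is moved to a uniformly chosen vertex. Loops are deleted and multiple edges are merged, which affects $O(1)$ edges on average. We write "whp" for "with probability tending to 1 as $N\to\infty$", and we measure the load from the strength of the sample itself.

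**Theorem 5.** *Let $r\ge2$ and $0<P\le1$, and let the capacities be uniform on $[0,1]$. There are $b_1,b_2,x_0>0$, depending only on $r$ and $P$, such that for each $x\in(0,x_0)$, whp $S_N>x_0$ and*

$$b_1\,x^{(r+1)/(r+2)}\le\rho_N(S_N-x)\le b_2\,x^{(r+1)/(r+2)}.\tag{10}$$

Before loops and multiple edges are removed, a degree equals $r$ plus the number of edges whose far end is at the vertex. Standard binomial estimates then show that whp:

- the maximum degree is at most $\ln N$, and $\sum_ud_u^q\le C_qN$ for each fixed $q$;
- a fraction $P^re^{-rP}+o(1)$ of the vertices have degree $r$, and $o(N)$ have smaller degree.

The vertices of degree $r$ are responsible for the new exponent. Gaps no longer confine avalanches, so we first exclude an early collapse. We combine (b) with a first-moment estimate of edge expansion, a standard technique for random graphs [13].

**Lemma 5.** *For each $\delta\in(0,1/4]$ there is $t_\delta>0$ such that whp fewer than $\delta N$ fibers are broken at time $t_\delta$.*

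*Proof.* Let $B$ be a set of $\lceil\delta N\rceil$ vertices, with indicator variables $s_i$. Put $p_1=|B|/N$ and $p_0=1-p_1$. Let $e(B)$ count the edges leaving $B$ before merging. The $j$th edge owned by $i$ does not contribute to $e(B)$ with probability $M(s_i,s_{i+j})$, where

$$M(s,s')=(1-P)\mathbf 1_{\{s=s'\}}+Pp_s .$$

For $z=P\delta/4$, this edge contributes the factor $z+(1-z)M$ to $\mathbb Ez^{e(B)}$.

For $j=2$ we bound each factor by $1-(1-z)P\delta$, and for $j>2$ by 1. For $j=1$, the factors form a positive $2\times2$ transfer matrix whose column sums are $1+z$. Their product, summed over all sequences $(s_i)$ with $p_0,p_1$ held fixed, is a trace and is at most $2(1+z)^N$. Hence

$$\sum_B\mathbb Ez^{e(B)}\le2(1+z)^N\big[1-(1-z)P\delta\big]^N\le2e^{-P\delta N/2}.$$

By Markov's inequality, there is $\eta>0$ such that whp every such $B$ has at least $\eta N$ outgoing edges, also after merging.

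Choose $D$ so large that whp fewer than $\eta N/2$ edges touch a vertex with $d_u>D$ or $c_u<D^{-2}$. This is possible by the degree moments and the law of large numbers. Stop the process, possibly inside an avalanche, when the broken set has exactly $\lceil\delta N\rceil$ elements. By (b), at least $\eta N/2$ edges have each delivered at least $D^{-3}$ to fibers that are still present. By (a), the time is then at least $\eta/(2D^3)$. ∎

*Proof of Theorem 5.* We show that for every small fixed $\epsilon$, whp

$$C^{-1}\epsilon^{r+1}\le R_N(1-\epsilon)\le C\epsilon^{r+1},\tag{11}$$

with $C$ independent of $\epsilon$.

For the upper bound, select $r$ neighbors of each vertex $v$ of degree at least $r$. Survival of $v$ requires $c_v>1-\epsilon$. By (b), it also requires that each selected neighbor $u$ has $c_u>1-\epsilon$ or $c_u<d_u\epsilon$. Given the network, these conditions hold with probability at most $\epsilon^{r+1}\prod_u(1+d_u)$. The number of vertices satisfying them thus has conditional mean at most

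$$\epsilon^{r+1}\sum_u(1+d_u)^{r+1}\le C\epsilon^{r+1}N.$$

Its conditional variance is $O(N\ln^2N)$, since the conditions are independent for vertices at graph distance greater than 2. Chebyshev's inequality gives the upper bound.

For the lower bound, define the core of $v$ as $v$ together with its neighbors, and its shield as the vertices at graph distance exactly 2. By the Cauchy–Schwarz inequality, any set $X$ has at most $(C_2N|X|)^{1/2}$ neighbors. Applying this four times shows that the fraction of vertices within distance 4 of a vertex of degree above $D$ is small when $D$ is large. We can therefore greedily choose a positive fraction of the degree-$r$ vertices, at mutual distances at least 5 and with shields of bounded size. Keep those whose shield capacities all exceed $1/2$. Whp at least $\gamma N$ vertices remain, for some $\gamma>0$.

Fix $t_*\le\min\{t_{\gamma/4},\,\gamma/16,\,1/(4r+4)\}$. Call a chosen vertex *exposed* once one of its shield fibers carries more than $1/4$, not counting load received from the core. Up to time $t_*$, the load applied to a core is at most $(r+1)t_*\le1/4$. So the shield stays intact until exposure or time $t_*$, whatever the core capacities are.

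If $v$ is exposed by time $t_*$, its shield then contains a fiber that is broken or carries more than $1/4$. By Lemma 5 and (a), whp there are at most $\gamma N/4+4t_*N\le\gamma N/2$ such fibers. The shields are disjoint, so the set $U$ of vertices unexposed at time $t_*$ has $|U|\ge\gamma N/2$ whp.

By (c), changing the capacities in the cores of $U$ changes no breaking event outside these cores up to time $t_*$. It therefore leaves $U$ unchanged. Thus each event $\{U=U_0\}$ is determined by the network and the capacities outside the cores of $U_0$. Conditionally on the network and on $U$, these core capacities are still independent and uniform.

Let $\epsilon\le t_*$. Suppose that $v\in U$ has $c_v>1-\epsilon/2$ and that its $r$ neighbors have capacities below $\epsilon/(2r)$. These neighbors break while the shield is intact, and they pass less than $\epsilon/2$ to $v$. Hence $T_v>1-\epsilon$. These events are conditionally independent for $v\in U$, each with probability $(\epsilon/2)[\epsilon/(2r)]^r$. The law of large numbers completes the proof of (11).

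Finally, monotonicity gives

$$\tfrac\epsilon2R_N(1-\epsilon/2)\le G_N(1-\epsilon)\le\epsilon R_N(1-\epsilon).$$

So whp $G_N(1-\epsilon)$ lies between two constant multiples of $\epsilon^{r+2}$. In particular, $S_N=G_N(0)$ is bounded below. For small $x$, choose two constant multiples $\epsilon_\pm$ of $x^{1/(r+2)}$ such that whp $G_N(1-\epsilon_-)<x<G_N(1-\epsilon_+)$. By (2), $\rho_N(S_N-x)$ lies between $R_N(1-\epsilon_-)$ and $R_N(1-\epsilon_+)$, and (11) gives (10). ∎

For $r=2$, the exponent thus changes from $5/6$ to $3/4$ as soon as $P>0$. Theorem 5 concerns only the final, continuous transition. We have not proved that $S_N$ converges on the WS network, and we do not address $\nu$ or the earlier abrupt drop observed there.

In summary, a change of time variable expresses the strength of the modified FBM as a mean lifetime. On the ring, this yields a continuous transition at a nonzero load, Gaussian strength fluctuations with $\nu=2$, and the scaling function (8). For bounded capacities, the last survivors are very strong fibers whose neighbors were all weak enough to break almost unloaded. The rarity of this arrangement fixes $\beta$. In the three cases with $r=2$ that Ref. [4] placed in one universality class, $\beta$ takes three different values: $5/6$ on the ring with uniform capacities, 1 with a logarithmic correction on the ring with Gaussian capacities, and $3/4$ on the WS network with uniform capacities.

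**References**

[1] H. E. Daniels, Proc. R. Soc. London A **183**, 405 (1945).

[2] D. G. Harlow and S. L. Phoenix, J. Compos. Mater. **12**, 314 (1978); R. L. Smith, Proc. R. Soc. London A **372**, 539 (1980); M. Kloster, A. Hansen and P. C. Hemmer, Phys. Rev. E **56**, 2615 (1997).

[3] S. Pradhan, A. Hansen and B. K. Chakrabarti, Rev. Mod. Phys. **82**, 499 (2010).

[4] B. J. Kim, Europhys. Lett. **66**, 819 (2004); cond-mat/0404481.

[5] Y. Moreno, J. B. Gómez and A. F. Pacheco, Europhys. Lett. **58**, 630 (2002).

[6] D.-H. Kim, B. J. Kim and H. Jeong, Phys. Rev. Lett. **94**, 025501 (2005); U. Divakaran and A. Dutta, cond-mat/0612384; A. Batool, G. Pál, Z. Danku and F. Kun, arXiv:2202.08364.

[7] R. Burkholz and F. Schweitzer, arXiv:1701.06970.

[8] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[9] B. Epstein and M. Sobel, J. Am. Stat. Assoc. **48**, 486 (1953).

[10] M. D. Penrose and J. E. Yukich, Ann. Appl. Probab. **12**, 272 (2002).

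[11] W. Hoeffding and H. Robbins, Duke Math. J. **15**, 773 (1948).

[12] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Theorem 1.5.6.

[13] R. Durrett, *Random Graph Dynamics* (Cambridge University Press, 2007).
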